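\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Pseudoholomorphic maps and symplectic Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the symplectic Kodaira dimension cannot increase along a dominant pseudoholomorphic map between closed tamed almost complex $4$-manifolds. This answers a question of W.~Zhang. The map is allowed to have finitely many points of indeterminacy, and we also obtain the sharp inequality between canonical volumes. As applications, we prove a L\"uroth theorem and describe pseudoholomorphic self-maps. The proof combines the holomorphicity of the singularity subset with a smoothing of closed currents. The same smoothing shows that the source of a pseudoholomorphic map of non-zero degree is tamed if and only if its target is, in dimension $4$ and, for finite maps, in every dimension.
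\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The Kodaira dimension of a compact complex surface cannot increase along a dominant meromorphic map, because pluricanonical forms pull back. Closed symplectic $4$-manifolds also have a Kodaira dimension, whose basic properties follow from the work of McDuff, Taubes and Liu \cite{McD90, T96, Liu}; see \cite{Li06}. It is defined by the signs of two intersection numbers on a minimal model, so there are no forms to pull back. The goal of this paper is to show that it is monotone all the same.

We first recall the definition. All ambient manifolds in this paper are connected. Let $(M,\omega)$ be a closed symplectic $4$-manifold, and let $(M_0,\omega_0)$ be a minimal model with canonical class $K_0$. Then
$$\kappa^s(M,\omega)=\begin{cases}
-\infty & \text{if } K_0\cdot[\omega_0]<0 \text{ or } K_0^2<0,\\
0 & \text{if } K_0\cdot[\omega_0]=0 \text{ and } K_0^2=0,\\
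1 & \text{if } K_0\cdot[\omega_0]>0 \text{ and } K_0^2=0,\\
2 & \text{if } K_0\cdot[\omega_0]>0 \text{ and } K_0^2>0.
\end{cases}$$
This does not depend on the minimal model, and $\kappa^s=-\infty$ exactly when $M$ is rational or ruled. We define the \emph{canonical volume} $\vol(M)$ to be $K_0^2$ if $\kappa^s\ge0$, and $0$ otherwise.

A $2$-form \emph{tames} an almost complex structure $J$ if it is positive on every complex line, and $J$ is \emph{tamed} if some closed form tames it. The following question was raised by Zhang \cite{Z17}, in his study of the order defined by maps of non-zero degree.

\begin{question}\label{Q}
Let $(X,\omega)$ and $(M,\omega_M)$ be closed symplectic $4$-manifolds, with almost complex structures $J$ and $J_M$ tamed by these forms. If there is a $(J,J_M)$-holomorphic map $X\to M$ of non-zero degree, is $\kappa^s(X,\omega)\ge\kappa^s(M,\omega_M)$?
\end{question}

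The answer is yes for integrable structures, since $\kappa^s$ is then the classical invariant \cite{DZ}. Maps of degree one with almost K\"ahler source are blowdowns by \cite{Z18}. Chen and Zhang \cite{CZ1} defined a Kodaira dimension of $(M,J)$ by counting pseudoholomorphic pluricanonical sections, and that invariant is monotone. However, it only bounds $\kappa^s$ from below \cite{CZ2}, and a non-integrable structure usually has no such sections. To our knowledge the general case of Question \ref{Q} has remained open.

We answer it for a larger class of maps. A \emph{rational map} $u:X\dashrightarrow M$ is a smooth pseudoholomorphic map $X\setminus Z\to M$, where $Z$ is a finite set. No assumption is made near $Z$. Such maps include the meromorphic maps between projective surfaces, and the locally approximable weakly holomorphic maps to projective surfaces studied by Rivi\`ere and Tian \cite{RT04}. We call $u$ \emph{dominant} if $du$ is invertible somewhere. When both structures are tamed, we will see that almost all points of $M$ have the same finite number of preimages. This number is denoted by $\deg u$.

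\begin{theorem}\label{main}
Let $(X,J)$ and $(M,J_M)$ be closed almost complex $4$-manifolds, tamed by symplectic forms $\omega$ and $\omega_M$. If $u:X\dashrightarrow M$ is a dominant rational map, then
$$\kappa^s(X,\omega)\ge\kappa^s(M,\omega_M)\qquad\text{and}\qquad \vol(X)\ge\deg u\cdot\vol(M).$$
\end{theorem}

The second inequality is an equality for unramified coverings. Notice that neither $J$ nor $J_M$ is assumed to be generic. This is essential, because a generic structure admits no ramified map at all. Several classical theorems on surfaces now extend to the tamed category.

\begin{cor}\label{apps}
In the situation of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item If $X$ is rational, then so is $M$. If $X$ is ruled, then $M$ is rational or ruled.
\item If $\kappa^s(M)=2$, then $\deg u\le\vol(X)$, and every dominant rational self-map of $M$ has degree one.
\item If $\kappa^s(M)\ge0$, then every pseudoholomorphic map $M\to M$ of non-zero degree is an unramified covering. If the degree exceeds one, then $M$ is minimal, and its Euler characteristic and signature vanish.
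\end{enumerate}
\end{cor}

The first part is the L\"uroth theorem. For the projective version of the third, see \cite{Fuj}.

Let us outline the proof of Theorem \ref{main}. The starting point is the idea of Zhang \cite{Z18} that the singularity subset of $u$ is the intersection of the Jacobian with the zero section of a line bundle, and is therefore a $J$-holomorphic curve without any transversality. The same applies to the preimage of a curve. Thus curves can be pulled back even though sections cannot, and we obtain a ramification formula $K_X=u^*K_M+[R]$. This is done in Section \ref{ram}. In Section \ref{can} we show that, for \emph{every} tamed $J$, the canonical class of the minimal model is the largest nef class below $K$. Comparing these classes on $X$ and $M$ gives the theorem.

In algebraic geometry one would first resolve the indeterminacy of $u$, and the Hodge index theorem would be available. Here we have neither tool. Instead, we extend positivity of intersections from curves to a class of closed currents, and use it to smooth the pullback of a taming form at the points of $Z$. This is the content of Section \ref{cur}.

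The smoothing has a second consequence, proved in Section \ref{appl}. It shows that one of the two tameness assumptions in Question \ref{Q} is redundant.

\begin{theorem}\label{tame}
Let $u:(X,J)\to(M,J_M)$ be a pseudoholomorphic map of non-zero degree between closed almost complex $2n$-manifolds. Suppose that $n=2$, or that every fiber of $u$ is finite. Then $J$ is tamed if and only if $J_M$ is tamed.
\end{theorem}

For K\"ahler forms on complex manifolds, descent along finite maps is a theorem of Varouchas \cite{Var}, and extension across points is a theorem of Miyaoka \cite{Miy}. Their proofs use plurisubharmonic potentials, which taming forms do not have. Some hypothesis is needed when $n\ge3$. Hironaka's threefold \cite[Appendix B]{Har} is not tamed, yet it is a modification of a projective manifold and has a projective modification.

\subsection{Point of view and further questions}
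The principle behind the paper is that an argument with sections of line bundles should survive in the tamed category if it can be rewritten using only curves and their intersection numbers. Existence of the curves is then supplied by Seiberg-Witten theory, and their functoriality by the intersection theory of \cite{Z18}.

We have borrowed several further ideas. The duality between taming forms and positive currents is Sullivan's \cite{Sul}. Cattalani \cite{Cat} showed that curves meet closed positive currents positively, and combined this with Sullivan's duality to construct taming forms. Section \ref{cur} is close in spirit to his work. Section \ref{can} is a numerical form of the Zariski decomposition, which Bauer \cite{Bau} showed to be a matter of linear algebra.

A recent preprint \cite{OAI} proves that every tamed structure on a closed $4$-manifold is almost K\"ahler. We do not use this result. Granting it, Theorem \ref{tame} for $n=2$ also holds with ``almost K\"ahler'' in place of ``tamed''.

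We do not know whether Theorem \ref{tame} extends to rational maps of finite energy. We also do not know whether the set of dominant maps onto a manifold with $\kappa^s=2$ is finite, as it is for surfaces of general type.

\section{Sectorial currents and taming forms}\label{cur}
We fix Hermitian metrics, and write $c,C$ for positive constants. On a closed $4$-manifold we identify $H^2(M;\R)$ with $H_2(M;\R)$.

By a \emph{curve} we mean an irreducible compact $J$-holomorphic $1$-subvariety. A class is \emph{effective} if it is a non-negative real combination of curves, possibly zero. It is \emph{nef} if it is non-negative on all curves. By \cite{McD91,MW}, distinct curves have non-negative intersection number, which is positive if they meet, and equals $1$ only if they meet once transversely. Moreover $\Sigma^2+K\cdot\Sigma\ge-2$ for every curve $\Sigma$, with equality only for embedded spheres.

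A $2$-form with measure coefficients will be written $S=\sigma|S|$, where $|S|$ is a positive measure and $|\sigma|=1$.

\begin{definition}
The form $S$ is \emph{sectorial} if there is a constant $\Lambda$ such that, $|S|$-almost everywhere and for all tangent vectors $a,b$,
$$\sigma(a,Ja)\ge0,\qquad \sigma(a,b)^2\le\Lambda\,\sigma(a,Ja)\,\sigma(b,Jb).$$
\end{definition}

Taming forms on closed manifolds are sectorial, and so are their pullbacks by pseudoholomorphic maps. Sums of sectorial forms are sectorial by the Cauchy-Schwarz inequality. For a unitary basis $e_j$, sectoriality gives
\begin{equation}\label{trace}
\sum_j\sigma(e_j,Je_j)\ge c.
\end{equation}

A \emph{positive current} is a functional $T(\alpha)=\int\alpha(v,Jv)\,d\mu(v)$ on $2$-forms, where $\mu$ is a positive measure on the unit tangent bundle. We also write $\mu$ for its image on $M$. In dimension $4$, a positive current is a non-negative $J$-invariant $2$-form with measure coefficients. Hence it is sectorial, and $|T|$ is comparable to $\mu$.

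The first lemma is Sullivan's duality \cite{Sul}.

\begin{lemma}\label{HB}
Let $(M,J)$ be closed. If an affine space $\mathcal A$ of smooth $2$-forms contains no taming form, there is a non-zero positive current $T$ with $T\le0$ on $\mathcal A$.
\end{lemma}
\begin{proof}
In the space of continuous functions on the unit tangent bundle, separate the functions $\alpha(v,Jv)$, $\alpha\in\mathcal A$, from the open cone of positive functions by the Hahn-Banach theorem.
\end{proof}

\subsection{Mass estimates}
The next lemma follows the classical arguments of Lelong and Remmert-Stein.

\begin{lemma}\label{mass}
Let $U$ be an almost complex $4$-manifold.
\begin{enumerate}
\item If $S$ is closed and sectorial on $U$, then $|S|(B(y,r))\le Cr^2$ for small $r$, uniformly for $y$ in a compact set.
\item If $Z\subset U$ is finite and $S$ is closed and sectorial on $U\setminus Z$, then $S$ has finite mass near $Z$, and its extension by zero is closed on $U$.
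\end{enumerate}
\end{lemma}
\begin{proof}
Take coordinates centered at $y$ in which $J$ equals the standard structure $J_0$ at the origin. Let $r$ be the radius, and let $\tau=d\lambda_0$ be the standard symplectic form with its radial primitive. By \eqref{trace}, $\tau\wedge S\ge c|S|$ for small $r$.

(1) The form $\tau-\frac2r\,dr\wedge\lambda_0$ is non-negative and $J_0$-invariant, so its product with $S$ is at least $-Cr|S|$. Put $m(r)=\int_{B(y,r)}\tau\wedge S$. By Stokes' theorem, the measure $m(r)\,dr$ is the image of $dr\wedge\lambda_0\wedge S$ under $r$. Hence $m\,dr\le\frac r2(1+Cr)\,dm$, and so $e^{Cr}m(r)/r^2$ is non-decreasing.

(2) Let $y\in Z$ and $\lambda=-\frac12r\,dr\circ J$. Then $d\lambda=\tau+O(r)$, so $d\lambda\wedge S\ge c|S|$. The form $dr\wedge\lambda$ is non-negative and $J$-invariant, so $dr\wedge\lambda\wedge S\ge0$. Fix a bump function $\phi$ equal to $1$ near $y$. Let $\chi(r)$ be non-decreasing, zero near $0$, and equal to $1$ on the support of $d\phi$. Then
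$$\int\phi\chi\,d\lambda\wedge S=-\int\phi\chi'\,dr\wedge\lambda\wedge S-\int d\phi\wedge\lambda\wedge S\le C,$$
with $C$ independent of $\chi$. Thus the mass is finite. The extension is locally a limit in mass of the normal currents $\chi S$, so it is flat. Its boundary is a flat $1$-current supported in $Z$, and vanishes by \cite[4.1.20]{Fed}.
\end{proof}

We will use the support and constancy theorems \cite[4.1.15, 4.1.31]{Fed} in the following form. A closed $2$-current of locally finite mass, supported in a connected oriented smooth surface, is a constant multiple of that surface. The following lemma is a case of the Skoda-El Mir theorem, whose almost complex version was studied by Elkhadhra \cite{Elk}. We give a direct proof.

\begin{lemma}\label{split}
Let $T$ be a closed positive current on a closed almost complex $4$-manifold, and let $\Sigma$ be a curve. Then $T=b[\Sigma]+T'$, where $b\ge0$ and $T'$ is a closed positive current with no mass on $\Sigma$.
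\end{lemma}
\begin{proof}
Near a regular point, write $\Sigma=\{z=0\}$, where $z$ is a submersion to $\mathbb C$ whose differential is complex linear along $\Sigma$. Put $t=\log|z|\le-1$ and $\theta=\arg z$. For a unit vector $v$ put $\xi=dz(v)/z$. Then $dz(Jv)/z=i\xi+O(1)$, so
$$dt\wedge d\theta\,(v,Jv)=|\xi|^2+O(|\xi|).$$
Let $\eta$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $L\ge1$, the function $g(t)=\eta(t/L)^2/|t|$ satisfies
$$g^2\le\eta(t/L)^2/t^2\le g'\le C.$$
For a bump function $\phi$, the identity $T(d(\phi^2g\,d\theta))=0$ therefore gives
$$\int\phi^2g'|\xi|^2\,d\mu\le C\int\phi\sqrt{g'}\,|\xi|\,d\mu+C.$$
So the left side is bounded independently of $L$, and $\int_{z\ne0}\phi^2|\xi|^2t^{-2}\,d\mu<\infty$.

Now let $\chi_L=\eta(t/L)$. On $v$ and $Jv$, the form $d\chi_L$ is bounded by $C(|\xi|+1)/|t|$, and it is supported in $\{-2L\le t\le-L\}$. Hence $T(\chi_L\,d\alpha)=-T(d\chi_L\wedge\alpha)\to0$ for every $1$-form $\alpha$ supported where $\phi=1$.

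This shows that the restriction of $T$ to the complement of $\Sigma$ is closed near each regular point. The restriction of $T$ to the regular part of $\Sigma$ is then closed, so it equals $b[\Sigma]$ with $b\ge0$. The singular points carry no mass by Lemma \ref{mass}(1).
\end{proof}

\subsection{Smoothing}
Let $(M,J)$ be closed of dimension $2n$. Choose vector fields $V_1,\dots,V_N$, and let $\Phi_s$ be the time one flow of $\sum s_iV_i$. Let $\rho_\ep(s)=\ep^{-N}\rho(s/\ep)$ be a non-negative mollifier on $\R^N$. For a closed $S$ we put
$$S_\ep=\int\Phi_s^*S\;\rho_\ep(s)\,ds.$$
This is closed and cohomologous to $S$. The point of the following lemma is that the error is quadratic in $\ep$, although $\Phi_s$ fails to be holomorphic at first order.

\begin{lemma}\label{smooth}
Let $S$ be closed and sectorial. Let $c_0=0$, or let $S$ be an integrable form with $S(a,Ja)\ge c_0|a|^2$ almost everywhere. Suppose the $V_i$ span $TM$ along a compact set $F$. Then for small $\ep$ the form $S_\ep$ is smooth near $F$, and for $y\in F$ and unit $v\in T_yM$,
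$$S_\ep(v,Jv)\ge\frac{c_0}8-C\ep^{2-2n}|S|(B(y,C\ep)).$$
\end{lemma}
\begin{proof}
The map $s\mapsto\Phi_s(y)$ is a submersion near $s=0$. So $S_\ep$ is obtained from $S$ by a smooth kernel, and the image of $\rho_\ep\,ds$ has density at most $C\ep^{-2n}$ and is supported in $B(y,C\ep)$.

Put $a=d\Phi_s(v)$. Then $|a|\ge\frac12$ and $d\Phi_s(Jv)=Ja+b$ with $|b|\le C\ep$. By sectoriality,
$$\sigma(a,Ja+b)\ge\tfrac12\sigma(a,Ja)-\tfrac\Lambda2\sigma(b,Jb)\ge\tfrac12\sigma(a,Ja)-C\ep^2.$$
Integrating this inequality gives the lemma.
\end{proof}

In dimension $4$ the error is invisible to closed positive currents.

\begin{lemma}\label{error}
Let $n=2$, and let $T$ be a positive current which is closed near $F$. Suppose $S$ is an integrable form, or the current of a curve on which $T$ has no mass. Then
$$\lim_{\ep\to0}\int_F\ep^{-2}|S|(B(y,C\ep))\,d\mu(y)=0.$$
\end{lemma}
\begin{proof}
For a curve, the integrand is bounded by Lemma \ref{mass}(1), and tends to zero off the curve.

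For an integrable form, Fubini's theorem bounds the integral by
$$\int_{F'}\ep^{-2}\mu(B(y,C\ep))\,d|S|(y),$$
where $F'$ is a compact neighborhood of $F$ near which $T$ is closed. This integrand is bounded by Lemma \ref{mass}(1). It tends to zero Lebesgue almost everywhere, because $\mu(B(y,r))=O(r^4)$ at almost every $y$. In both cases we conclude by dominated convergence.
\end{proof}

\begin{prop}\label{weak}
Let $(M,J)$ be a closed almost complex $4$-manifold. Let $S$ be a closed, integrable, sectorial form with $S(a,Ja)\ge c_0|a|^2$, where $c_0>0$.
\begin{enumerate}
\item The structure $J$ is tamed.
\item Suppose $S$ is smooth outside a finite set $Z$, and let $U$ be a union of disjoint open balls about the points of $Z$. Then some smooth closed taming form on $M$ agrees with $S$ outside $U$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Otherwise Lemma \ref{HB} gives a non-zero positive current $T$ which vanishes on all closed forms. In particular $T$ is closed. Take $F=M$. Lemmas \ref{smooth} and \ref{error} give $0=T(S_\ep)\ge\frac{c_0}8\mu(M)-o(1)$, which is absurd.

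(2) Take the $V_i$ compactly supported in $U$, and spanning along a compact neighborhood $F$ of $Z$. For small $\ep$ the form $S_\ep$ is smooth on $M$ and equals $S$ outside a compact subset of $U$. It converges uniformly to $S$ outside $F$. Since $H^2_c(U)=0$, all these forms lie in one affine space
$$\mathcal A=\{S_{\ep_0}+d\alpha:\ \alpha\text{ compactly supported in }U\}.$$
Suppose $\mathcal A$ contains no taming form. The current $T$ of Lemma \ref{HB} is then closed in $U$, and $T(S_\ep)\le0$. But Lemmas \ref{smooth} and \ref{error} on $F$, and uniform convergence off $F$, again give $T(S_\ep)\ge\frac{c_0}8\mu(M)-o(1)$.
\end{proof}

\begin{prop}\label{neftame}
Let $(M,J)$ be a closed almost complex $4$-manifold tamed by a symplectic form $\omega$. If $P$ is nef and effective, then $P+t[\omega]$ contains a taming form for every $t>0$.
\end{prop}
\begin{proof}
Otherwise Lemma \ref{HB} gives a non-zero closed positive current $T$ with $[T]\cdot(P+t[\omega])\le0$. Write $P=\sum a_i[\Sigma_i]$ with $a_i\ge0$. By Lemma \ref{split}, $T=\sum b_i[\Sigma_i]+T'$, where $b_i\ge0$ and $T'$ has no mass on any $\Sigma_i$. Lemmas \ref{smooth} and \ref{error}, applied to $S=[\Sigma_i]$, give $[T']\cdot\Sigma_i\ge0$. Thus
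$$[T]\cdot P=\sum b_i\,P\cdot\Sigma_i+\sum a_i\,[T']\cdot\Sigma_i\ge0.$$
Since $T(\omega)>0$, this is a contradiction.
\end{proof}

\section{The ramification subvariety}\label{ram}
\subsection{The Jacobian and preimages of curves}
We recall the results of \cite{Z18} that we need.

\begin{theorem}[Zhang]\label{zhang}
Let $(Y,J)$ be an almost complex $4$-manifold.
\begin{enumerate}
\item Let $L\to Y$ be a complex line bundle with an almost complex structure on its total space for which the zero section is pseudoholomorphic. The zero set of any other pseudoholomorphic section, with suitable positive multiplicities, is a locally finite $J$-holomorphic $1$-subvariety dual to $c_1(L)$.
\item Let $u$ be a pseudoholomorphic map from $Y$ to a closed almost complex $4$-manifold, and let $\Sigma$ be a curve not containing $u(Y)$. Then $u^{-1}(\Sigma)$, with suitable positive multiplicities, is a locally finite $J$-holomorphic $1$-subvariety dual to $u^*[\Sigma]$.
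\end{enumerate}
\end{theorem}

These are Proposition 4.1 and Theorem 3.6 of \cite{Z18}, with the classes computed as in Section 3.3 there. The multiplicity of a component is the intersection number, with the zero section or with $\Sigma$, of the image of a small holomorphic disk transverse to that component.

The statements in \cite{Z18} are for compact $Y$, which suffices for Question \ref{Q}. The proofs are local on $Y$. They bound the Hausdorff measure of the set in each chart foliated by disks, and then apply Taubes' recognition principle \cite[Proposition 6.1]{T96}, which needs only locally finite measure. We use this local form for rational maps.

Now let $u$ be a pseudoholomorphic map between almost complex $2n$-manifolds $Y$ and $M$. Its \emph{Jacobian} is the section $h$ of
$$L=\operatorname{Hom}(u^*\Lambda^{n,0}M,\Lambda^{n,0}Y)$$
given by pulling back forms. It vanishes exactly where $du$ is not invertible, and $|h|^2$ is the real Jacobian. The following computation appears in \cite{CZ1}.

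\begin{lemma}\label{jac}
The total space of $L$ has an almost complex structure for which $h$ and the zero section are pseudoholomorphic.
\end{lemma}
\begin{proof}
Let $\varphi$ and $\psi$ be local generators of $\Lambda^{n,0}M$ and $\Lambda^{n,0}Y$, and write $u^*\varphi=h\psi$. The $(n,1)$-parts of $d\varphi$ and $d\psi$ are $\alpha\wedge\varphi$ and $\beta\wedge\psi$, for $(0,1)$-forms $\alpha$ and $\beta$. Since $u^*$ preserves bidegrees and commutes with $d$, we get
$$\bar\partial h=Ah,\qquad A=u^*\alpha-\beta.$$
Let $w$ be the fiber coordinate on $L$. Following \cite{dBT}, declare $dw-wA$ and the $(1,0)$-forms of $Y$ to be of type $(1,0)$. This is independent of $\varphi$ and $\psi$. A section $f$ is pseudoholomorphic exactly when $\bar\partial f=Af$.
\end{proof}

For a rational map $u:X\dashrightarrow M$ between closed $4$-manifolds, restriction identifies $H^2(X)$ with $H^2(X\setminus Z)$. This defines $u^*:H^2(M)\to H^2(X)$.

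\begin{prop}\label{RH}
Let $u:X\dashrightarrow M$ be a dominant rational map between closed almost complex $4$-manifolds. Then
$$K_X=u^*K_M+[R],$$
where $R$ is a compact $J$-holomorphic $1$-subvariety whose support in $X\setminus Z$ is the singularity subset of $u$. Moreover, $u^*$ takes each curve to a non-negative integer combination of curves.
\end{prop}
\begin{proof}
Apply Theorem \ref{zhang} on $Y=X\setminus Z$, to the Jacobian and to a curve in $M$. In each case we get a locally finite subvariety $\Theta$ of $X\setminus Z$ in the required class. It is a closed positive current. By Lemma \ref{mass}(2) it extends to an integral cycle on $X$, whose tangent planes are positively oriented complex lines. Such a cycle is a compact $J$-holomorphic $1$-subvariety by \cite{T96,RT09}; see \cite[Section 3.1]{Z18}.
\end{proof}

\subsection{The degree}
Let $N(y)$ be the number of preimages of $y\in M$ at which $du$ is invertible. By Sard's theorem, almost every $y$ has no other preimages.

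\begin{prop}\label{deg}
In the situation of Theorem \ref{main}, the function $N$ is almost everywhere equal to an integer $d=\deg u\ge1$. If $A\in H^2(M;\R)$ is a limit of classes of closed forms taming $J_M$, then $u^*A$ is nef and $(u^*A)^2\ge dA^2$.
\end{prop}
\begin{proof}
Let $\omega'$ be a closed form taming $J_M$. For $t>0$, the form $S_t=u^*\omega'+t\omega$ is closed and sectorial on $X\setminus Z$. By Lemma \ref{mass}(2) it is integrable and closed on $X$. By Proposition \ref{weak}(2), there is a closed taming form which agrees with $S_t$ outside an arbitrarily small union $U$ of balls about $Z$. Its class is $u^*[\omega']+t[\omega]$, and its square is a positive volume form. So this class is nef, and has square at least $\int_{X\setminus U}S_t^2$. Let $t\to0$ and then shrink $U$. We find that $u^*[\omega']$ is nef and
\begin{equation}\label{volume}
(u^*[\omega'])^2\ge\int_{X\setminus Z}u^*(\omega'^2)=\int_MN\,\omega'^2 .
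\end{equation}
In particular $N$ and $|h|^2$ are integrable.

Since $|du|^2\le C|u^*\omega'|$, Lemma \ref{mass}(1) gives $\int_{B(p,r)}|du|^2\le Cr^2$ for $p\in Z$. Let $\beta$ be a smooth $3$-form on $M$. As $du$ is complex linear, $|u^*\beta|\le C|du||h|$. Choose cut-off functions $\chi_r$ which vanish near $Z$, equal $1$ outside the union $U_r$ of the $r$-balls about $Z$, and satisfy $|d\chi_r|\le C/r$. Then
\begin{equation}\label{const}
\Big|\int_MN\,d\beta\Big|=\lim_{r\to0}\Big|\int d\chi_r\wedge u^*\beta\Big|\le\limsup_{r\to0}\frac Cr\,\|du\|_{L^2(U_r)}\|h\|_{L^2(U_r)}=0.
\end{equation}
So $N$ is almost everywhere a constant $d$, and $d\ge1$ because $u$ is dominant. Now \eqref{volume} reads $(u^*[\omega'])^2\ge d[\omega']^2$. Both conclusions pass to limits.
\end{proof}

\section{The canonical class of a tamed $4$-manifold}\label{can}
In the first two subsections, $(M,\omega)$ is a closed symplectic $4$-manifold with canonical class $K$, and $J$ is an arbitrary $\omega$-tame structure.

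\subsection{Effectivity}
For $e\in H^2(M;\mathbb Z)$, let $SW(e)$ be the Seiberg-Witten invariant of the canonical spin$^c$ structure twisted by $e$. When $b^+=1$, it is taken in the chamber determined by $\omega$. We use the following standard results.

\begin{theorem}\label{SW}
\begin{enumerate}
\item {\rm(\cite{T96,LL99})} We have $SW(0)=\pm1$, and $SW(K)=\pm1$ if $b^+>1$. If $SW(e)\ne0$, then $e$ is effective for every $\omega$-tame $J$.
\item {\rm(\cite{LLwall})} Let $b^+=1$ and $e^2\ge K\cdot e$. For a suitable sign, $SW(e)\pm SW(K-e)$ equals $\pm1$ if $b_1=0$. It equals $\pm\frac12(2e-K)\cdot\gamma$ if $b_1=2$, where $\gamma$ is the cup product of a basis of $H^1(M;\mathbb Z)$.
\item {\rm(\cite{T96,LLruled,Li99,McD90})} Suppose $E^2=K\cdot E=-1$ and $E$ is represented by a smoothly embedded sphere. Then $E$ is represented by an embedded holomorphic sphere for a generic $\omega$-tame structure, and is effective for every $\omega$-tame $J$.
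\end{enumerate}
\end{theorem}

The next statement is a known consequence. We include the proof.

\begin{lemma}\label{eff}
If $\kappa^s(M,\omega)\ge0$, then $K$ is effective.
\end{lemma}
\begin{proof}
We may assume $b^+=1$. Write $K=K_0+\sum E_i$, where the $E_i$ are the classes blown down to reach a minimal model. They are effective. If $K_0\cdot[\omega]=0$, then $K_0=0$, because $K_0^2\ge0$ and $[\omega]^\perp$ is negative definite. In that case we are done.

Suppose $K_0\cdot[\omega]>0$. On the minimal model, $0\le K_0^2=9-4b_1-b^-$. As $b_1$ is even, it is $0$ or $2$. Put $e=2K_0+\sum E_i$. Then $e^2-K\cdot e=2K_0^2\ge0$. The class $K-e=-K_0$ has negative area, so $SW(K-e)=0$.

If $b_1=0$, then $SW(e)\ne0$. If $b_1=2$, then $\gamma$ vanishes on spheres, so $SW(e)=\pm\frac32K\cdot\gamma$. Whenever $SW(e)\ne0$, the class $2K=e+\sum E_i$ is effective. In the remaining case $b_1=2$ and $K\cdot\gamma=0$, and then $SW(K)=\pm SW(0)\ne0$.
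\end{proof}

\subsection{Zariski decomposition}
For a non-generic $J$, exceptional classes may be represented by reducible curves, and $J$ need not descend to a blowdown. We therefore carry out the contractions in homology.

\begin{prop}\label{zar}
Suppose $K$ is effective. Then $\kappa^s(M,\omega)\ge0$, and the canonical class of a minimal model, viewed as a class $P\in H^2(M;\R)$, has the following properties.
\begin{enumerate}
\item $P$ is nef, and both $P$ and $K-P$ are effective.
\item If $Q$ is nef and $K-Q$ is effective, then $P-Q$ is effective.
\end{enumerate}
In particular $\vol(M)=P^2$, and $\kappa^s\ge1$ if and only if $P\ne0$.
\end{prop}
\begin{proof}
We construct curves $\Sigma_1,\Sigma_2,\dots$ and integral classes $E_1,E_2,\dots$ such that, after $j$ steps,
\begin{itemize}
\item[(a)] $E_1,\dots,E_j$ are effective and pairwise orthogonal, with $E_i^2=K\cdot E_i=-1$, and they have the same span as $\Sigma_1,\dots,\Sigma_j$;
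\item[(b)] $\Sigma\cdot E_i\ge0$ for $i\le j$ and every curve $\Sigma$ other than $\Sigma_1,\dots,\Sigma_j$.
\end{itemize}
Call the curves in (b) the \emph{remaining} curves. Let
$$\pi_j(A)=A+\sum_{i\le j}(A\cdot E_i)E_i$$
be the orthogonal projection away from $E_1,\dots,E_j$, and put $P_j=\pi_jK=K-\sum_{i\le j}E_i$. The projection kills $\Sigma_1,\dots,\Sigma_j$, and by (b) it preserves effectivity. For distinct remaining curves $\Sigma,\Sigma'$, with $m_i=\Sigma\cdot E_i$ and $m_i'=\Sigma'\cdot E_i$, we have
\begin{gather}
\pi_j\Sigma\cdot\pi_j\Sigma'=\Sigma\cdot\Sigma'+\sum m_im_i'\ge0,\label{pos}\\
(\pi_j\Sigma)^2+P_j\cdot\Sigma=\Sigma^2+K\cdot\Sigma+\sum m_i(m_i-1)\ge-2.\label{adj}
\end{gather}

Suppose $P_j\cdot\Sigma<0$ for some curve $\Sigma$. It is necessarily a remaining curve. Since $P_j$ is a non-negative combination of projections of remaining curves, \eqref{pos} forces $(\pi_j\Sigma)^2<0$. By \eqref{adj}, we get $(\pi_j\Sigma)^2=P_j\cdot\Sigma=-1$. Moreover $\Sigma$ is an embedded sphere, and every $m_i$ is $0$ or $1$. Put $\Sigma_{j+1}=\Sigma$ and $E_{j+1}=\pi_j\Sigma$. Then (a) holds, and (b) follows from \eqref{pos}.

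The $E_i$ are linearly independent, so the process stops after some $k$ steps. The class $P=P_k$ satisfies (1). If $Q$ is as in (2), then
$$P-Q=\sum(Q\cdot E_i)E_i+\pi_k(K-Q),$$
which is effective.

It remains to identify $P$. For $i<j$ put $m_{ji}=\Sigma_j\cdot E_i\in\{0,1\}$. By \eqref{pos}, $\Sigma_i\cdot\Sigma_j\le m_{ji}\le1$. If $\Sigma_i,\Sigma_j,\Sigma_l$ with $i<j<l$ had a common point, \eqref{pos} would give $m_{lj}\ge1+m_{li}m_{ji}=2$. So the spheres $\Sigma_i$ have only positive transverse double points.

A neighborhood of their union is therefore a plumbing, which has an integrable complex structure making them holomorphic. In this complex surface, Castelnuovo's criterion contracts $\Sigma_1,\dots,\Sigma_k$ in turn, and $E_1,\dots,E_k$ are the total transforms of the successive exceptional curves. Thus the neighborhood is a $k$-fold blowup, and each $E_i$ is represented by a smoothly embedded sphere.

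By Theorem \ref{SW}(3), the $E_i$ are represented by symplectic spheres which are holomorphic for one generic structure, and hence disjoint. Blowing them down gives $(M_0,\omega_0)$ with canonical class $P$, and $P\cdot[\omega_0]=P\cdot[\omega]$. An exceptional sphere in $M_0$ would give a smoothly embedded sphere in $M$ whose class $E$ has $E^2=K\cdot E=P\cdot E=-1$. This class would be effective by Theorem \ref{SW}(3), contradicting that $P$ is nef. So $M_0$ is minimal.

Finally, $P^2\ge0$ because $P$ is nef and effective. Also $P\cdot[\omega]\ge0$, with equality only if $P=0$.
\end{proof}

\subsection{Monotonicity}
We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
There is nothing to prove if $\kappa^s(M)=-\infty$. Otherwise, Lemma \ref{eff} and Proposition \ref{zar} give a nef effective class $P_M$ with $K_M-P_M$ effective. Put $Q=u^*P_M$ and $d=\deg u$.

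By Propositions \ref{neftame} and \ref{deg}, $Q$ is nef and $Q^2\ge dP_M^2$. By Proposition \ref{RH}, both $Q$ and
$$K_X-Q=u^*(K_M-P_M)+[R]$$
are effective. Hence $K_X$ is effective. Proposition \ref{zar} shows that $\kappa^s(X)\ge0$, and that $P_X-Q$ is effective. Since $P_X+Q$ is nef,
$$\vol(X)=P_X^2=Q^2+(P_X+Q)\cdot(P_X-Q)\ge d\,\vol(M).$$
This proves the volume inequality, and settles the cases $\kappa^s(M)=0$ and $\kappa^s(M)=2$.

Suppose $\kappa^s(M)=1$, so that $P_M\cdot[\omega_M]>0$. For $t>0$, Proposition \ref{deg} gives
$$(Q+t\,u^*[\omega_M])^2\ge d\,(P_M+t[\omega_M])^2\ge2dt\,P_M\cdot[\omega_M].$$
Taking $t$ small shows $Q\ne0$. Then $P_X\cdot[\omega]\ge Q\cdot[\omega]>0$, so $\kappa^s(X)\ge1$.
\end{proof}

\section{Applications and tameness}\label{appl}
\subsection{The L\"uroth theorem and self-maps}

\begin{proof}[Proof of Corollary \ref{apps}]
(1) In both cases $\kappa^s(M)=-\infty$, so $M$ is rational or ruled. If $X$ is rational, then $X\setminus Z$ is simply connected, and $u$ lifts to the universal cover $\widetilde M$. The counting function of the lift is integrable, since $|h|^2$ is. It is a positive constant almost everywhere, by \eqref{const} applied to compactly supported forms on $\widetilde M$. So $\widetilde M$ has finite volume and $\pi_1(M)$ is finite. This excludes irrational ruled manifolds.

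(2) This follows because $\vol(M)$ is a positive integer.

(3) Iterating the ramification formula gives
$$K=(u^m)^*K+\sum_{j<m}(u^j)^*[R].$$
The first term is effective. There is $\hbar>0$ such that every curve has $\omega_M$-area at least $\hbar$. If $R$ is not empty, each $(u^j)^*[R]$ is a non-empty sum of curves, since $u$ is surjective. Then $K\cdot[\omega_M]\ge m\hbar$ for all $m$, which is impossible. So $u$ is a local diffeomorphism, and hence a covering.

The Euler characteristic $\chi$ and the signature $\sigma$ are multiplicative under coverings. If $d>1$ they therefore vanish, and so does $K^2=2\chi+3\sigma$. Also $P^2\ge dP^2$ gives $P^2=0$. The number of blowdowns to the minimal model is $P^2-K^2=0$.
\end{proof}

\subsection{Pushing forward a taming form}
Let $u$ be as in Theorem \ref{tame}, of degree $d$. By Lemma \ref{jac} and \cite[Theorem 3.8]{Z18}, its singularity subset has finite $(2n-2)$-dimensional Hausdorff measure, so it is a null set. Each regular value has exactly $d$ preimages.

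Suppose a closed form $\omega$ tames $J$. At a regular value $y$, put
$$S_y=\sum_{u(x)=y}(du_x^{-1})^*\omega_x,\qquad w(y)=\sum_{u(x)=y}\|du_x^{-1}\|^2.$$
Then $|S|\le Cw$. By Cramer's rule $\|du^{-1}\|\,|h|$ is bounded, so $w$ is integrable. For every smooth $(2n-2)$-form $\alpha$ we have $\int_MS\wedge\alpha=\int_X\omega\wedge u^*\alpha$. Hence $S$ is closed. It is sectorial, and $S(a,J_Ma)\ge c_0|a|^2$ for some $c_0>0$, because $du$ is bounded.

\begin{proof}[Proof of Theorem \ref{tame} for $n=2$]
If $J$ is tamed, apply Proposition \ref{weak}(1) to $S$.

Conversely, let a closed form $\omega_M$ tame $J_M$, and suppose $J$ is not tamed. Lemma \ref{HB} gives a non-zero positive current $T$ on $X$ which vanishes on all closed forms. From $T(u^*\omega_M)=0$ we get $du(v)=0$ for $\mu$-almost every $v$. So $T$ is supported in the support $|R|$ of the ramification subvariety. By the support and constancy theorems and Lemma \ref{mass}(1),
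$$T=\sum a_i[\Sigma_i],\qquad a_i>0,$$
for certain components $\Sigma_i$ of $R$. Each of them has zero $u^*\omega_M$-area, and so is contracted by $u$.

Let $\Gamma$ be a connected component of $\bigcup\Sigma_i$, and let $y=u(\Gamma)$. A curve meeting $\Gamma$ but not contained in it would intersect $T$ positively. This is impossible, because $[T]=0$. So $\Gamma$ is a connected component of $|R|$.

The point $y$ has at most $d$ preimages outside $|R|$. Hence $\Gamma$ has an open neighborhood $W_0$ whose closure meets $|R|\cup u^{-1}(y)$ only in $\Gamma$. Take a ball $B$ about $y$ disjoint from $u(\partial W_0)$, and put $W=W_0\cap u^{-1}(B)$. Then $u:W\setminus\Gamma\to B\setminus\{y\}$ is a proper local diffeomorphism, so it is a trivial covering. In particular $H^1(W\setminus\Gamma;\R)=0$, and the map
$$H_2(\Gamma;\R)\cong H^2(W,W\setminus\Gamma;\R)\longrightarrow H^2(W;\R)$$
is injective. But it sends the non-zero class $\sum_{\Sigma_i\subset\Gamma}a_i[\Sigma_i]$ to the restriction of $[T]=0$. This contradiction finishes the proof.
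\end{proof}

As a consequence, we obtain an almost complex form of the Remmert-Van de Ven theorem. No assumption is made on the target.

\begin{cor}
Suppose $\mathbb CP^2$, with a tamed almost complex structure, admits a pseudoholomorphic map of non-zero degree to a closed almost complex $4$-manifold $M$. Then $M$ is diffeomorphic to $\mathbb CP^2$.
\end{cor}
\begin{proof}
The manifold $M$ is tamed by Theorem \ref{tame}, and rational by Corollary \ref{apps}. Since $u^*$ is injective, $b_2(M)=1$.
\end{proof}

\subsection{Higher dimensions}
Lemma \ref{error} is special to dimension $4$. For finite maps, however, the error in Lemma \ref{smooth} tends to zero uniformly.

\begin{proof}[Proof of Theorem \ref{tame} for finite maps]
Suppose a closed form $\omega$ tames $J$, and define $S$ and $w$ as above. By Lemma \ref{smooth}, $S_\ep$ tames $J_M$ for small $\ep$ provided that
\begin{equation}\label{lelong}
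\lim_{\ep\to0}\ \sup_{y\in M}\ \ep^{2-2n}\int_{B(y,\ep)}w=0.
\end{equation}

Let $\delta=\delta(\ep)$ be the supremum of the diameters of the components of $u^{-1}(B(y,2\ep))$, over all $y\in M$. Then $\delta\to0$. Otherwise a Hausdorff limit of their closures would be a connected subset of a fiber with positive diameter. Applying the Poincar\'e lemma to a ball containing each component, we write $\omega=d\lambda$ on $u^{-1}(B(y,2\ep))$ with $|\lambda|\le C\delta$.

In normal coordinates at $y$, let $\tau$ be the constant $2$-form equal to the Hermitian form at $y$. For small $\ep$ we have $S\wedge\tau^{n-1}\ge c\,w\,\tau^n$ on $B(y,2\ep)$. Let $\chi\ge0$ be supported in $B(y,2\ep)$ and equal to $1$ on $B(y,\ep)$, with $|d\chi|\le C/\ep$. Stokes' theorem on $X$ and the Cauchy-Schwarz inequality give
\begin{align*}
c\int\chi^2w&\le\int_X\omega\wedge u^*(\chi^2\tau^{n-1})=\int_X\lambda\wedge u^*(2\chi\,d\chi\wedge\tau^{n-1})\\
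&\le\frac{C\delta}\ep\int\chi\sqrt w\le C\delta\,\ep^{n-1}\Big(\int\chi^2w\Big)^{1/2}.
\end{align*}
Thus $\int\chi^2w\le C\delta^2\ep^{2n-2}$, which proves \eqref{lelong}.

The converse is Thurston's construction, in the form given by Gompf \cite{Gom}. Suppose a closed form $\omega_M$ tames $J_M$. Since the fibers are finite, we can cover $M$ by open sets $U_\alpha$ such that $u^{-1}(U_\alpha)$ carries an exact taming form $d\lambda_\alpha$. For a subordinate partition of unity $\phi_\alpha$, put
$$\eta=d\Big(\sum(\phi_\alpha\circ u)\lambda_\alpha\Big).$$
This form is positive on the complex lines in $\ker du$. The form $u^*\omega_M$ vanishes on those lines and is positive on all others. By compactness, $u^*\omega_M+t\eta$ tames $J$ for small $t>0$.
\end{proof}

\end{document}
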